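# Short proofs of the Engliš–Upmeier kernel formula and asymptotic expansions on Jordan–Kepler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš and Upmeier expressed the reproducing kernels on Jordan–Kepler manifolds through a universal differential operator. They then deduced Tian–Yau–Zelditch (TYZ) expansions from the asymptotics of the multivariable functions ${}_1F_1$ and ${}_2F_1$. We give simpler proofs of these results. The kernel formula follows from a Dirichlet moment. The TYZ expansions need no hypergeometric asymptotics, because an index shift produces a truncated exponential or binomial series. The two hypergeometric expansions follow together from their terminating cases by the Schwarz lemma.

## 1. Results

Let $Z$ be an irreducible hermitian Jordan triple of type $(r,a,b)$ and dimension $d$, with $a=2$ if $r=1$. Let $K$ be the identity component of its automorphism group and $\Delta$ its quasi-determinant. Fix a frame $e_1,\dots,e_r$, normalize $\langle e_1,e_1\rangle=1$, and put $c_k=e_1+\dots+e_k$.

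Fix $1\le\ell\le r$. The *Kepler manifold* $\mathring Z_\ell$ consists of the elements of rank $\ell$. The Peirce 2-space of $c=c_\ell$ is the complexification of a simple Euclidean Jordan algebra $X$, and every such algebra arises this way. Let $\Omega$ be its cone, $N$ its determinant, $\partial_N=N(\partial/\partial t)$, and $L=\operatorname{Aut}(X)_0$. Put
$$h=a/2,\qquad n=1+h(\ell-1),\qquad q=a(r-\ell)+b,\qquad \delta=\ell n=\dim X,$$
$$\Gamma_\ell(\mathbf s)=(2\pi)^{(\delta-\ell)/2}\prod_{j=1}^\ell\Gamma(s_j-h(j-1)),\qquad (s)_m=\prod_j(s-h(j-1))_{m_j}.$$
A scalar $s$ is identified with $(s,\dots,s)$. Sums over $m$ run over partitions of length at most $\ell$, and $m^*=(m_\ell,\dots,m_1)$.

Let $\mathcal P_m$ be the $K$-module of polynomials on $Z$ generated by $N_m=\prod_jN_j^{m_j-m_{j+1}}$, where the $N_j$ are the principal minors. Let $E^m$ be its Fischer–Fock kernel, and put $E_m=E^m(\cdot,c)$.

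The *radial part* of a $K$-invariant measure $\rho$ on $\mathring Z_\ell$ is the $L$-invariant measure $\tilde\rho$ on $\Omega$ with $\int f\,d\rho=\int_\Omega\int_Kf(g\sqrt t)\,dg\,d\tilde\rho(t)$. Finally, set
$$\kappa=\frac{\Gamma_\ell(h\ell)}{\Gamma_\ell(d/r)\Gamma_\ell(hr)},\qquad
\mathcal D=N^{h(\ell-r)}\partial_N^{\,b}N^{h(r-\ell-1)+b+1}\big(\partial_NN^h\partial_N^{\,a-1}\big)^{r-\ell}N^{h(r-\ell+1)-1}.$$

The following is the statement that Engliš and Upmeier call their main theorem.

**Theorem A** ([EU, Theorem 5.1]). *Let $U$ be a $K$-invariant open neighbourhood of $0$ with $M=U\cap\mathring Z_\ell$ connected. Consider a reproducing kernel Hilbert space of holomorphic functions on $M$ which is the orthogonal sum of the $\mathcal P_m$, normed by $\|f\|^2=\sigma_m\int_K|f(gc)|^2dg$. For $t\in\Omega$ with $\sqrt t\in M$, its kernel satisfies*
$$\mathcal K(\sqrt t,\sqrt t)=\kappa\,\mathcal D\sum_m\frac{\Gamma_\ell(m+n)}{\sigma_m}E_m(t).\tag{1}$$
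*This applies to the Bergman space of any $K$-invariant measure $\rho$ with smooth positive density, with $\sigma_m=\int N_m\,d\tilde\rho$. Terms with $\sigma_m=\infty$ are omitted.*

If $q=0$, then $M$ is the complement of a hypersurface in $U$, and the Bergman space is understood to consist of functions holomorphic on $U$. For the measures in Theorem B this is automatic, by the $L^2$ removable singularity theorem.

Their other main results concern two cases, which we treat together.

| | flat | bounded |
|---|---|---|
| $U$ | $Z$ | spectral unit ball |
| potential $\varphi(z)$ | $\langle z,z\rangle$ | $-\log\Delta(z,z)$ |
| range of $t$ | $\Omega$ | $\Omega\cap(c-\Omega)$ |
| $\psi(t)=\varphi(\sqrt t)$ | $\operatorname{tr}t$ | $-\log N(c-t)$ |
| $w=w(t)$ | $t$ | $t(c-t)^{-1}$ |
| $[\nu]_{\mathbf s}$ | $\nu^{s_1+\dots+s_\ell}$ | $\Gamma_\ell(\nu+\mathbf s)/\Gamma_\ell(\nu)$ |

In [EU] the bounded potential is written with an extra factor of the genus, but the formulas there use the normalization above.

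All asymptotics are for $\nu\to+\infty$, uniformly for $t$ in compact subsets of its range. The eigenvalues of $t$ are $t_1\ge\dots\ge t_\ell$. Let $\mathcal K^\nu$ be the Bergman kernel of
$$d\rho_\nu=e^{-\nu\varphi}\big(\tfrac{i}{2\pi}\partial\bar\partial\varphi\big)^{\dim M}/(\dim M)!\,.$$

**Theorem B** (cf. [EU, Corollary 6.4]). *There are polynomials $Q_j$ such that*
$$e^{-\nu\psi(t)}\mathcal K^\nu(\sqrt t,\sqrt t)=A_\nu\,\nu^{q\ell}\Big(\sum_{j=0}^{q\ell}\frac{Q_j(t)}{Q_0(t)}\,\nu^{-j}+O(\nu^{\delta+q}\varepsilon^\nu)\Big).$$
*In the flat case, $A_\nu=\nu^\delta$, $Q_0=N^q$ and $\varepsilon=e^{-t_\ell}$. In the bounded case,*
$$A_\nu=\frac{\Gamma_\ell(\nu-q)}{\Gamma_\ell(\nu-n-q)},\qquad Q_0=N(t)^qN(c-t)^{q(\ell-1)},\qquad\varepsilon=1-t_\ell.$$

**Theorem C** (cf. [EU, Theorems 6.2 and 6.3]). *Let $\alpha,s\in\mathbb C$ with $\Gamma_\ell(\alpha)$ finite, and put*
$$T_m=(n-\alpha)_m(-s)_m\frac{[\nu]_{s-m^*}}{[\nu]_s}E_m(w^{-1}).$$
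*For every $J\ge0$,*
$$\sum_m\frac{\Gamma_\ell(m+\alpha)}{\Gamma_\ell(m+\alpha-s)}[\nu]_mE_m(t)=e^{\nu\psi(t)}[\nu]_sN(w)^s\Big(\sum_{|m|<J}T_m+O(\nu^{-J})\Big).\tag{2}$$
*Every $t$-derivative of the remainder is also $O(\nu^{-J})$.*

To recover the form in [EU], put $s=\alpha-\beta$ and use the elementary identity
$$\Gamma_\ell(x)/\Gamma_\ell(x-m^*)=(-1)^{|m|}(n-x)_m.\tag{3}$$
The left side of (2) is $\Gamma_\ell(\alpha)/\Gamma_\ell(\beta)$ times ${}_1F_1(\alpha;\beta;\nu t)$, respectively ${}_2F_1(\alpha,\nu;\beta;t)$. The formal series $\sum T_m$ is, respectively,
$${}_2F_0\big(n-\alpha,\beta-\alpha;(\nu t)^{-1}\big)\quad\text{or}\quad{}_2F_1\big(n-\alpha,\beta-\alpha;\,n+\beta-\alpha-\nu;\,c-t^{-1}\big).$$

### Previous work and what is new

The classical Kepler manifold was treated in [BEY]. For general $Z$ and $\ell$, the only proofs I know are those of [EU]. The later papers [MU1, MU2] quote the key dimension identity from there. The new proofs compare as follows.

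| Result | Proof in [EU] | Proof here |
|---|---|---|
| Theorem A | Explicit product formula for $\dim\mathcal P_m$, matched against a factorization of $\mathcal D$ | A Dirichlet moment; $\dim\mathcal P_m$ is never computed |
| Theorem B | Both hypergeometric theorems | An index shift and a tail bound |
| ${}_1F_1$ | Laplace's method for restricted $\beta$, then descent in $\beta$ using Pieri coefficients | Schwarz lemma |
| ${}_2F_1$ | A second Laplace analysis, with estimates near $\partial\Omega$ | The same argument as for ${}_1F_1$ |
| Density of polynomials | Normality, by Kempf's theorem | Maximum principle |
| The constant in the radial measure | Case by case through the classification | One tube volume |

The statements also improve slightly. Theorem B has an explicit exponential rate, and $N^q$ replaces $N^{q\ell}$ in the denominator. Theorem C includes the complex parameter ranges for which [EU] omits the details.

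The Schur orthogonality step, the Monge–Ampère densities and their moments, and the final use of Leibniz' rule follow [EU] and are reproduced here. Lemma 1 is a known evaluation of Jack polynomials [S], which we prove directly. Recovering a function from integer values of a parameter is in the spirit of Carlson's theorem. No result of [EU] is assumed.

## 2. Standard facts

We use basic Peirce theory [L] and the following textbook facts. Here $P$ is the quadratic representation of $X$.

**(F1)** [FK90; FK, Ch. XI]. The polynomials on $Z$ are the direct sum of the irreducible, pairwise inequivalent modules $\mathcal P_m$, with $m$ of length at most $r$. Those of length greater than $\ell$ vanish on $\mathring Z_\ell$. The kernel $E^m$ restricts to the corresponding kernel of a Peirce 2-space, and
$$E^m(c_r,c_r)=\dim\mathcal P_m/(d/r)_m.$$

**(F2)** [FK, Ch. XI and Theorem XII.1.1]. The spherical polynomials $\Phi_m(x)=\int_LN_m(gx)\,dg$ form a basis of the symmetric polynomials in the eigenvalues of $x\in X$. On $X^{\mathbb C}$,
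$$E_m=\frac{\dim\mathcal P_m(X^{\mathbb C})}{(n)_m}\Phi_m,\qquad N(x)^k\Phi_m(x^{-1})=\Phi_{k-m^*}(x)\quad(k\ge m_1).$$
For $t\in\overline\Omega$,
$$E^m(P(t)u,v)=E^m(u,P(t)v),\qquad E^m(t,t)=E_m(t^2),\qquad 0\le\Phi_m(t)\le\prod_j t_j^{m_j}.$$

**(F3)** [FK, Ch. XII]. The exponential and binomial series are $\sum_m[\nu]_mE_m=e^{\nu\psi}$. In the bounded case $[\nu]_m=(\nu)_m$, and $\nu$ may be any complex number.

**(F4)** [FK, §VII.1]. Cayley's identity is
$$\partial_N(N^sE_m)=\frac{\Gamma_\ell(m+n+s)}{\Gamma_\ell(m+n+s-1)}N^{s-1}E_m,$$
where the ratio is a polynomial in $s$. For $x,y>n-1$, the gamma and beta integrals are
$$\int_\Omega e^{-\operatorname{tr}t}N_mN^{x-n}dt=\Gamma_\ell(m+x),$$
$$\int_{\Omega\cap(c-\Omega)}N_mN^{x-n}N(c-t)^{y-n}dt=\frac{\Gamma_\ell(m+x)\Gamma_\ell(y)}{\Gamma_\ell(m+x+y)}.$$

**(F5)** [FK, Ch. XV]. Kummer's and Pfaff's transformations state that, near $t=0$,
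$$e^{-\nu\psi(t)}\sum_m\frac{(\alpha)_m[\nu]_m}{\Gamma_\ell(m+\beta)}E_m(t)=\sum_m\frac{(\beta-\alpha)_m[\nu]_m}{\Gamma_\ell(m+\beta)}E_m(-w).$$
Both come from substituting $x\mapsto c-x$ in Euler's integral $\int e^{\nu\psi(P(\sqrt t)x)}N(x)^{\alpha-n}N(c-x)^{\beta-\alpha-n}dx$. They hold for all $\alpha,\beta$, since the Taylor coefficients are entire in these parameters.

## 3. Proof of Theorem A

**Lemma 1.** $E^m(c,c)=\dfrac{(h\ell)_m}{(hr)_m}E^m(c_r,c_r)$.

*Proof.* Let $\ell<k\le r$, and work in the Euclidean Jordan algebra with unit $c_k$. Let $u$ be a uniformly random primitive idempotent, and put $u_j=\langle u,e_j\rangle$.

In the binomial series with exponent $h$, only one-row partitions $(i)$ survive, and $\Phi_{(i)}(x)=\mathbb E\langle x,u\rangle^i$. For $x=\sum x_je_j$ this gives
$$\prod_{j=1}^k(1-x_j)^{-h}=\sum_{i\ge0}\frac{(hk)_i}{i!}\,\mathbb E\Big(\sum_jx_ju_j\Big)^i,$$
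where the constants are found by taking all $x_j$ equal. Thus $(u_1,\dots,u_k)$ has the moments, and hence the law, of a Dirichlet$(h,\dots,h)$ vector. Put $v_j=1-u_1-\dots-u_j$. The ratios $v_j/v_{j-1}$, $1\le j<k$, are therefore independent Beta$(h(k-j),h)$ variables.

The projection of $u$ to the Peirce 2-space of $c_j$ has rank at most one and trace $u_1+\dots+u_j$. So $N_j(c_k-u)=v_j$, and (F2) gives
$$\frac{E^m(c_{k-1},c_{k-1})}{E^m(c_k,c_k)}=\mathbb E\,N_m(c_k-u)=\mathbb E\prod_{j<k}\Big(\frac{v_j}{v_{j-1}}\Big)^{m_j}=\frac{(h(k-1))_m}{(hk)_m}.$$
Multiply over $k$. ∎

By Schur orthogonality, distinct $\mathcal P_m$ are orthogonal on each $K$-orbit, and for $f\in\mathcal P_m$,
$$\int_K|f(g\sqrt t)|^2dg=\frac{E^m(c,c)\,\Phi_m(t)}{\dim\mathcal P_m}\|f\|^2_{\rm Fock}=\frac{(h\ell)_m\,\Phi_m(t)}{(hr)_m(d/r)_m}\|f\|_{\rm Fock}^2.\tag{4}$$
The second equality uses Lemma 1 and (F1). Taking $t=c$ gives
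$$\mathcal K=\sum_m\frac{(hr)_m(d/r)_m}{(h\ell)_m\,\sigma_m}E^m.\tag{5}$$

For a Bergman space, integrating (4) gives $\sigma_m=\int\Phi_m\,d\tilde\rho=\int N_m\,d\tilde\rho$. The $\mathcal P_m$ with $\sigma_m<\infty$ span a dense subspace by Lemma 3 in §7.

It remains to apply $\mathcal D$ to $E_m$. Put $k=r-\ell$ and $G(s)=\Gamma_\ell(m+n+s)$. Cayley's identity gives
$$\partial_NN^h\partial_N^{\,a-1}\big(N^{hi+h-1}E_m\big)=\frac{G(hi+h-1)\,G(hi)}{G(hi-1)\,G(hi-h)}\,N^{hi-1}E_m.$$
For $i=k,\dots,1$, these factors telescope to $\frac{G(hk+h-1)G(hk)}{G(h-1)G(0)}$. The remaining factors of $\mathcal D$ send $N^{h-1}E_m$ to $\frac{G(hk+b)}{G(hk)}E_m$. Hence
$$\kappa\,\Gamma_\ell(m+n)\,\mathcal DE_m=\kappa\,\frac{\Gamma_\ell(m+hr)\Gamma_\ell(m+d/r)}{\Gamma_\ell(m+h\ell)}E_m=\frac{(hr)_m(d/r)_m}{(h\ell)_m}E_m.$$
So (1) and (5) agree term by term.

To justify termwise differentiation, note that the kernel series (5) converges absolutely and locally uniformly, and that $E^m(z,\sqrt t)=E_m(P(t^{1/4})z)$ for $z\in X^{\mathbb C}$. Its coefficients are at least $(n)_m/\sigma_m$. The series in (1) therefore converges uniformly in a complex neighbourhood of $t$. ∎

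## 4. A one-variable majorant

From now on $\nu$ is large, and $z\in X^{\mathbb C}$ satisfies $|z-t|\le1/\nu$. Consider the Poisson, respectively negative binomial, probabilities
$$p_j(k)=e^{-\nu t_j}\frac{(\nu t_j)^k}{k!},\qquad\text{respectively}\qquad p_j(k)=(1-t_j)^\nu\frac{(\nu)_k\,t_j^k}{k!}.$$
Their means are $\mu_j=\nu w_j\asymp\nu$, where the $w_j$ are the eigenvalues of $w(t)$.

**Lemma 2.** *There is a constant $C$ such that*
$$e^{-\nu\psi(t)}[\nu]_m|E_m(z)|\le\nu^\delta\prod_jp_j(m_j)e^{Cm_j/\nu},\tag{6}$$
$$\sum_{k\ge0}p_j(k)\,e^{Ck/\nu}e^{|k-\mu_j|/\sqrt\nu}=O(1).\tag{7}$$

*Proof.* Write $z=P(\sqrt t)u$. The spectral norm of $u$ is at most $1+C'/\nu$. By (F2) and Cauchy–Schwarz,
$$|E_m(z)|=|E^m(u,t)|\le\sqrt{E^m(u,u)E^m(t,t)}\le e^{C'|m|/\nu}E_m(c)\prod_jt_j^{m_j}.$$
Now (6) follows from the bounds
$$\dim\mathcal P_m(X^{\mathbb C})\le(1+|m|)^\delta\le\nu^\delta e^{\delta|m|/\nu},\qquad(n)_m\ge\prod_jm_j!,\qquad 0<(\nu)_m\le\prod_j(\nu)_{m_j}.$$

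The sum $\sum_kp_j(k)e^{\theta k}$ equals $e^{\nu t_j(e^\theta-1)}$, respectively $\big(\frac{1-t_j}{1-t_je^\theta}\big)^\nu$. For small $\theta$, both are $\exp(\mu_j\theta+O(\nu\theta^2))$. Taking $\theta=C/\nu\pm\nu^{-1/2}$ gives (7). ∎

## 5. Proof of Theorem B

By Lemma 4 in §7, $d\tilde\rho_\nu$ equals $\kappa N^qe^{-\nu\operatorname{tr}t}dt$, respectively $\kappa N^qN(c-t)^{\nu-2n-q}dt$. By (F4), the moments are
$$\sigma_m=\frac{\kappa\,\Gamma_\ell(m+n+q)}{A_\nu\,[\nu']_{m+q}},$$
where $\nu'=\nu$ in the flat case and $\nu'=\nu-q$ in the bounded case.

**The index shift.** The number $q$ is a nonnegative integer. Multiplication by $N^q$ maps $\mathcal P_m(X^{\mathbb C})$ onto $\mathcal P_{m+q}(X^{\mathbb C})$, and $\Phi_m$ to $\Phi_{m+q}$. So (F2) gives
$$\frac{\Gamma_\ell(m+n)}{\Gamma_\ell(m+n+q)}E_m=N^{-q}E_{m+q}.$$
By (F3), formula (1) becomes the exact identity
$$\mathcal K^\nu(\sqrt t,\sqrt t)=A_\nu\,\mathcal D\big(N^{-q}(e^{\nu'\psi}-R)\big),\qquad R=\sum_{m_\ell<q}[\nu']_mE_m.\tag{8}$$

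**The tail.** Since $0<[\nu']_m\le[\nu]_m$, Lemma 2 gives
$$e^{-\nu\psi(t)}|R(z)|=O\Big(\nu^\delta\sum_{k<q}p_\ell(k)\Big)=O(\nu^{\delta+q}\varepsilon^\nu).$$
The operator $\mathcal D$ has order $q\ell$. Cauchy's estimates on $|z-t|\le1/\nu$ cost a factor $O(\nu^{q\ell})$, which yields the stated error.

**The main term.** By Cayley's identity, which holds for every element of $\mathcal P_m(X^{\mathbb C})$, the operator $N^q\mathcal DN^{-q}$ is scalar on each of these spaces. It therefore preserves polynomials, and so has polynomial coefficients.

Each differentiation of $e^{\nu'\psi}$ raises the degree in $\nu$ by at most one. In the bounded case it also lowers the exponent of $N(c-t)$ by at most one. By Leibniz' rule,
$$e^{-\nu\psi}\,\mathcal D(N^{-q}e^{\nu'\psi})$$
is $1/Q_0$ times a polynomial in $(t,\nu)$ of degree at most $q\ell$ in $\nu$.

The principal symbol of $\mathcal D$ is $N(t)^qN(\xi)^q$, and $\nabla\psi$ is $c$, respectively $(c-t)^{-1}$. Hence the coefficient of $\nu^{q\ell}$ in the displayed expression is $e^{(\nu'-\nu)\psi}N(\nabla\psi)^q=1$. ∎

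## 6. Proof of Theorem C

Let $F(s,z)$ be the left side of (2) divided by $e^{\nu\psi}[\nu]_sN(w)^s$, all evaluated at $z$. We show that the expansion is exact for $s=0,1,2,\dots$, and that $F$ is polynomially bounded in $\nu$ on a large disc in $s$. These two facts imply the theorem.

**Step 1. If $s=k$ is a nonnegative integer, then $F=\sum_{m_1\le k}T_m$.**

Note that $(-k)_m=0$ for $m_1>k$. Expand both sides of $N(c+w)^k=N(w)^kN(c+w^{-1})^k$ by (F3). Comparing components by (F2) gives
$$(-k)_\lambda E_\lambda(-w)=N(w)^k(-k)_mE_m(-w^{-1}),\qquad\lambda=k-m^*.$$
For $\beta=\alpha-k$, the right side of (F5) is a finite sum, so (F5) extends analytically to the points $z$ under consideration. Reversing that sum gives
$$[\nu]_kF=\sum_{m_1\le k}\frac{\Gamma_\ell(\alpha)}{\Gamma_\ell(\alpha-m^*)}[\nu]_{k-m^*}(-k)_mE_m(-w^{-1}).$$
Now apply (3). (For the flat case, compare [N, §2].)

**Step 2. $F(s,z)=O(\nu^\delta)$ uniformly for $|s|\le\nu^{1/3}$.**

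We use Stirling's formula in the form $\Gamma(x+u)/\Gamma(x)\sim x^u$, uniformly for $u=O(x^{1/3})$ as $x\to+\infty$. First, it gives
$$\big|e^{\nu\psi(z)}[\nu]_sN(w(z))^s\big|\asymp e^{\nu\psi(t)}\prod_j|\mu_j^s|.$$
Fix $j$. Write $\mu=\mu_j$ and $\alpha'=\alpha-h(j-1)$, so that $\alpha'\notin\{0,-1,\dots\}$. By Lemma 2, it suffices to prove that
$$\gamma(k):=\mu^{-s}\frac{\Gamma(k+\alpha')}{\Gamma(k+\alpha'-s)}=O\big(e^{|k-\mu|/\sqrt\nu}\big)\qquad(k=0,1,2,\dots).\tag{9}$$

For $k\ge\mu/2$, Stirling's formula gives $|\gamma(k)|\asymp|(k/\mu)^s|$, and
$$|s\log(k/\mu)|\le2|s|\,|k-\mu|/\mu\le|k-\mu|/\sqrt\nu.$$

For $k<\mu/2$, iterate $\gamma(i)=\big(1-\frac s{i+\alpha'}\big)\gamma(i+1)$ downward from $\gamma(\lceil\mu\rceil)=O(1)$. This gives $|\gamma(k)|\le\exp O(\nu^{1/3}\log\nu)$, whereas $|k-\mu|/\sqrt\nu\asymp\sqrt\nu$. So (9) holds in both ranges.

The same majorant shows that $F$ is holomorphic in $(s,z)$.

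**Step 3. The Schwarz lemma.**

Fix an integer $k\ge J$ and put $H=F-\sum_{|m|\le\ell k}T_m$. By (3), each $T_m$ is holomorphic and $O(1)$ on $|s|\le\nu^{1/3}$. Thus $H=O(\nu^\delta)$ there, by Step 2. By Step 1, $H$ vanishes at $s=0,1,\dots,k$.

Apply the maximum principle on this disc to
$$\frac{H(s,z)}{s(s-1)\cdots(s-k)}.$$
For fixed $s$ it gives $H(s,z)=O(\nu^{\delta-(k+1)/3})$. By Cauchy's estimates, a $t$-derivative of $H$ of order $i$ is $O(\nu^{\delta+i-(k+1)/3})$. This is $O(\nu^{-J})$ once $k$ is large enough.

The finitely many $T_m$ with $J\le|m|\le\ell k$ are also $O(\nu^{-J})$, together with their derivatives. This proves (2) and its differentiated forms. ∎

## 7. Density of polynomials and the radial measures

We now prove the two background statements used above. Both proofs are independent of §§3–6.

**Lemma 3.** *In the Bergman space of Theorem A, the square-integrable $\mathcal P_m$ span a dense subspace.*

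*Proof.* By the Peter–Weyl theorem and (F1), it suffices to show that a finite-dimensional $K$-invariant subspace $V$ consists of polynomials. For $q=0$ this follows from Taylor expansion at $0$, since $K$ contains the scalar rotations. So let $q>0$. Since $M$ is connected, we may shrink $U$ to a spectral ball.

Put $z(x)=\sum_{j\le\ell}x_je_j$. A torus in $K$ rotates the $x_j$ independently, so $f(z(x))$ is a Laurent polynomial for each $f\in V$. We claim that it has no negative powers. By symmetry it is enough to consider $x_\ell$.

Fix $z'=\sum_{j<\ell}x_je_j$. Let $Y$ be the cone of rank-one elements in the Peirce 0-space of $c_{\ell-1}$. Then $Y/\mathbb C^*$ is a connected projective manifold of dimension $q>0$. For $k>0$ and $y\in Y$, let $f_k(y)$ be the coefficient of $\lambda^{-k}$ in $f(z'+\lambda y)$.

The function $f_k(y)\langle y,e_\ell\rangle^k$ descends to a holomorphic function on $Y/\mathbb C^*$, so it is constant. It vanishes on a hyperplane section, which is nonempty. Hence $f_k(e_\ell)=0$, proving the claim.

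Let $(\phi_i)$ be an orthonormal basis of $V$. The function $\sum_i|\phi_i|^2$ is $K$-invariant, so by the claim its value at $z(x)$ is a symmetric polynomial in the $|x_j|^2$. By (F2), it is a finite sum $\sum a_mE^m(z,z)$. Polarization gives
$$\sum_i\phi_i(z)\overline{\phi_i(v)}=\sum_m a_mE^m(z,v).$$
As $v$ varies, these polynomials in $z$ span $V$. ∎

**Lemma 4.** *Let $\Lambda$ be the Riemann measure on $\mathring Z_\ell$ divided by $\pi^{\dim M}$. Then $d\tilde\Lambda=\kappa N^qdt$. Moreover, $\rho_\nu=e^{-\nu\varphi}\Lambda$ in the flat case, and $\rho_\nu=\Delta(z,z)^{\nu-2n-q}\Lambda$ in the bounded case.*

*Proof.* On $t_1\ge\dots\ge t_r>0$, put $\omega_{r,b}=\prod_it_i^b\prod_{i<j}(t_i-t_j)^a\,dt$. The Laguerre–Selberg integral [AAR, Ch. 8] is
$$S(r,b):=\int e^{-\sum t_i}\,\omega_{r,b}=\prod_{j=1}^r\frac{\Gamma(1+b+h(j-1))\,\Gamma(hj)}{\Gamma(h)}.$$
By the usual polar integration formula [FK90], the squared singular values push $\pi^{-d}dz$ forward to $\omega_{r,b}/S(r,b)$. The constant is fixed by integrating $e^{-\langle z,z\rangle}$.

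The normal space to $\mathring Z_\ell$ at $z$ is the Peirce 0-space of its support tripotent, a triple of type $(r-\ell,a,b)$. For $v$ in this space, the singular values of $z+v$ are those of $z$ together with those of $v$.

Let $I$ be a compact set of values of $(t_1,\dots,t_\ell)$, and let $\hat I\subset\mathring Z_\ell$ be its preimage. For $\ell<r$ and small $\eta$, the set
$$\{z\in Z:(t_1,\dots,t_\ell)\in I,\ t_{\ell+1}<\eta\}$$
is thus a normal tube over $\hat I$. Compute its volume to leading order as $\eta\to0$, first as base times fibre and then by the polar formula. Cancelling the common factor $\omega_{r-\ell,b}\{\text{all }t_i<\eta\}$ gives
$$\frac{\Lambda(\hat I)}{S(r-\ell,b)}=\frac{\omega_{\ell,q}(I)}{S(r,b)}.$$
For $\ell=r$ this is the polar formula itself, with $S(0,b)=1$.

By [FK, Theorem VI.2.3] and (F4), the eigenvalues push the measure $N^qdt$ on $\Omega$ forward to $\Gamma_\ell(n+q)\,\omega_{\ell,q}/S(\ell,q)$. Therefore
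$$d\tilde\Lambda=\frac{S(r-\ell,b)\,S(\ell,q)}{S(r,b)\,\Gamma_\ell(n+q)}N^qdt=\kappa N^qdt.$$

The flat formula for $\rho_\nu$ is immediate. In the bounded case, the complex Hessian of $\varphi$ is the inverse of the Bergman operator $B(z,z)$, and $\det B(z,z)=\Delta(z,z)^{2n+q}$ [L]. This self-adjoint operator is the identity on the normal space. Its determinant on the tangent space is therefore also $\Delta(z,z)^{2n+q}$. ∎
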